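\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fz}{\mathfrak z}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\tc}{\widetilde c}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Approximation by solitons]{Approximation of isometric immersions of space forms by solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An isometric immersion $f:M^m(c)\to\widetilde M^n(\tc)$ of one space form into another is governed, when its normal bundle is flat, by a system of soliton equations. For surfaces in $3$-space this is the sine- or sinh-Gordon equation, and B\"acklund's transformation survives in higher dimensions \cite{TenTer}. Ferus and Pedit \cite{FP} obtained local real analytic solutions from commuting Lax flows on Laurent polynomials of degree $d=1,3,5,\dots$. These are the immersions of \emph{finite type}. They expected a suitable closure of this class to contain all local real analytic solutions, and they asked whether the flows and the immersions exist globally.

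The loop group picture has since been developed much further. Brander and Dorfmeister \cite{BraDor} related all local solutions to flat immersions by a loop group splitting, Brander \cite{Bra} showed that this splitting is global for certain real forms, and Brander and Rossman \cite{BraRos} included Euclidean targets. To our knowledge the density question has remained open. The closest results we know concern other equations and functions of one variable: limits of reflectionless potentials \cite{Mar}, density of closed finite gap curves \cite{KleKil}, and density of finite gap solutions at the level of jets \cite{QuaSte}.

The global question is tied to Hilbert's theorem. Whether hyperbolic space can be immersed with flat normal bundle and $c<\tc$ in some codimension is an open problem \cite{BraHil,DOV}. A complete example would have to be simply connected \cite{Nik}, and its second fundamental form would grow exponentially \cite{DOV}. For $n=2m-1$ a proof of non-existence is given in a recent preprint of Moore \cite{MooHil}, which we do not use.

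In this paper we prove the expected density in a stronger form (Theorem~\ref{thm:main}). The immersion need only be smooth, and the codimension is arbitrary. The convergence is in $C^\infty$ on every compact set that is convex in principal coordinates. The approximating immersions can be taken to be \emph{solitons}, which are finite type immersions given by elementary functions. In degree $d$ the error is smaller than any power of $1/d$, and it is exponentially small if $f$ is real analytic. For $c<\tc$ there is no further hypothesis. For $c>\tc$ we need a regularity condition, which holds whenever $f$ has no weak umbilics. Neither this condition nor convexity can be omitted. In particular the expectation of \cite{FP}, taken literally, fails at certain isolated umbilics.

We also show that the Lax flows are complete, and that no finite type immersion is complete in any codimension, unless $\tc<c<0$ (Theorem~\ref{thm:global}). In that range both statements fail. The general problem of \cite{BraHil,DOV} is not settled here.

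Throughout the paper $m\ge2$, and we assume that
\begin{enumerate}
\item $c\neq0$ and $c\ne\tc$ (we allow $\tc=0$), and
\item the normal bundle of $f$ is flat.
\end{enumerate}
For $c<\tc$ and $n=2m-1$ the second assumption is automatic \cite{Moo}.

We first recall the loop formulation and treat the global questions. Then we introduce solitons by dressing a vacuum solution with rational loops, as in \cite{TerUhl}. The relation between dressing orbits and finite type goes back to \cite{BurPed}. The main step is to show that, on a small circle in the spectral plane, an arbitrary solution is \emph{exactly} gauge equivalent to the vacuum, by a gauge that almost extends holomorphically to the disc. For this we combine the formal normal form of Drinfeld and Sokolov \cite{DriSok}, iterated in the analytic case as in \cite{Nei}, with the classical device of integrating each matrix entry from its own base point (compare \cite{BeaCoi}). A local splitting of the kind used in \cite{BraDor} then corrects the solution into the dressing orbit of the vacuum.

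\section{Associated family and principal coordinates}

Put $\e_1=\operatorname{sgn}c$ and $\e_2=\operatorname{sgn}\bigl(c(\tc-c)\bigr)$. We equip $\R^{n+1}$, with basis $e_0,\dots,e_n$, with the inner product $\langle\,,\rangle$ whose matrix is $J=\operatorname{diag}(\e_1,I_m,\e_2I_{n-m})$, and extend it complex bilinearly. The words \emph{skew} and \emph{orthogonal}, and the adjoint $X^\dagger$, refer to this product. Let $\fg$ be the Lie algebra of real skew matrices, let $T$ be the span of $e_1,\dots,e_m$, and let $N=T^\perp$. We write $(v\wedge w)z=\langle w,z\rangle v-\langle v,z\rangle w$, and regard $O(N)$ as the group of real orthogonal matrices that fix $T$ pointwise.

We take $M$ simply connected and use an orthonormal tangent frame and a parallel normal frame. Let $\omega$ be the Levi-Civita connection form, $\theta$ the coframe multiplied by $\frac12|c|^{1/2}$, and $\beta$ the second fundamental form multiplied by $\frac12|c/(\tc-c)|^{1/2}$. Set
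\begin{equation}\label{eq:A}
A=\begin{pmatrix}
0&-\e_1(\la+\la^{-1})\theta^T&0\\
(\la+\la^{-1})\theta&\omega&(\la-\la^{-1})\beta\\
0&-\e_2(\la-\la^{-1})\beta^T&0
\end{pmatrix}.
\end{equation}
Comparing powers of $\la$ one sees that $A$ is \emph{flat}, i.e., $dA+A\wedge A=0$ for all $\la\in\C^*$, exactly when the metric has curvature $c$ and the structure, Gauss, Codazzi and Ricci equations hold. Thus immersions correspond to flat forms \eqref{eq:A} for which $\theta$ is a coframe.

We denote by $F$ the solution of $F^{-1}dF=A$ that equals $1$ at a base point. For $\tc\neq0$ the form \eqref{eq:A} is that of \cite{FP} up to conjugation by a constant diagonal matrix, which turns each of the three reality conditions used there into reality of the Laurent coefficients. Up to this conjugation and a scaling, $f$ is the first column of $F$ at a suitable value of $\la$. For $\tc=0$ it is the first column of $\partial_\la F\,F^{-1}$ at $\la=\sqrt{-1}$, compare \cite{BraRos}.

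Let $P=\operatorname{diag}(-1,I_m,-I_{n-m})$ and $Q=\operatorname{diag}(1,I_m,-I_{n-m})$. We call a matrix function of $\la$ \emph{admissible} if it satisfies the first two of the conditions
\[
\overline{X(\bar\la)}=X(\la),\qquad X(-\la)=PX(\la)P,\qquad X(1/\la)=QX(\la)Q,
\]
and \emph{symmetric} if it satisfies all three. Let $\cG$ be the Lie algebra of admissible skew Laurent polynomials $X=\sum\la^jX_j$, and let $\Lambda_d$ be the space of symmetric ones with $|j|\le d$. For $X\in\cG$ we have $X_0\in\fo(T)\oplus\fo(N)$. Hence $\cG=\cP\oplus\cB$, where $\cP$ consists of the symmetric $X$ with $X_0\in\fo(T)$, and $\cB$ of the polynomials in $\la$ with $X_0\in\fo(N)$. If $X_-$ is the part of $X$ with $j<0$, then
\begin{equation}\label{eq:proj}
\pi_\cP X=X_-(\la)+X_0|_T+QX_-(1/\la)Q .
\end{equation}
The forms \eqref{eq:A} are exactly the $1$-forms with values in $\Lambda_1\cap\cP$.

For odd $d$ put $V_\ell(\xi)=\la^{d(2\ell-1)-1}\xi^{2\ell-1}$. By \cite[Theorem 4.1]{FP} the system
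\begin{equation}\label{eq:lax}
d\xi=[\xi,A],\qquad A=\sum_{\ell=1}^m\pi_\cP V_\ell(\xi)\,dt^\ell,
\end{equation}
has a local solution for every initial value in $\Lambda_d$, and $A$ is then a flat form \eqref{eq:A}. (There $m=[\frac{n+1}2]$; for smaller $m$ one freezes the other variables.) An immersion is of \emph{finite type of degree $d$} if, in a suitable frame, \eqref{eq:lax} holds for a local diffeomorphism $t:M\to\R^m$ and a map $\xi:M\to\Lambda_d$.

Since the normal bundle is flat, at each point there is a principal frame, in which the second fundamental form is diagonal. Its diagonal entries $\nu_1,\dots,\nu_m$ are normal vectors, and the Gauss equation reads $\nu_i\cdot\nu_j=c-\tc$ for $i\ne j$. We call $f$ \emph{regular} if $|\nu_i|^2\ne c-\tc$ everywhere for all $i$. This always holds for $c<\tc$. If it fails at a point, the shape operator in the direction of some $\nu_i$ is $(c-\tc)I$, so the point is a weak umbilic in the sense of \cite{MooPos}. The following lemma is classical \cite{Moo,DajToj}.

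\begin{lem}\label{lem:coord}
If $f$ is regular, there are a local diffeomorphism $x:M\to\R^m$ and mutually orthogonal maps $y_i:M\to N$ with $\kappa_i=\langle y_i,y_i\rangle=\pm1$ such that, in the principal frame,
\begin{equation}\label{eq:lead}
A_{-1}=\sum_i e_i\wedge y_i\,dx^i .
\end{equation}
In particular $n\ge 2m-1$.
\end{lem}

\begin{proof}
The $\nu_i$ are distinct, so the principal frame is smooth. We have $A_{-1}=\sum e_i\wedge z_i\,\theta^i$ with $z_i=\e_1e_0\pm|\tc-c|^{-1/2}\nu_i$, the sign being independent of $i$. Thus $\langle z_i,z_j\rangle$ is a nonzero constant multiple of $\nu_i\cdot\nu_j+\tc-c$, and the $z_i$ are orthogonal and non-null. Write $z_i\theta^i=y_i\vartheta^i$ with $\langle y_i,y_i\rangle=\pm1$. The coefficient of $\la^{-1}$ in the flatness condition is $d(y_i\vartheta^i)+\sum_jy_j\,\omega^i_j\wedge\vartheta^j=0$. Its inner product with $y_i$ gives $d\vartheta^i=0$.
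\end{proof}

The $x^i$ are the \emph{principal coordinates}. They are unique up to order, signs and translations.

\begin{lem}\label{lem:recog}
Let $A$ be a flat form \eqref{eq:A} satisfying \eqref{eq:lead}. Let $d$ be odd and let $\xi:M\to\Lambda_d$ satisfy $d\xi=[\xi,A]$ and $\xi_{-d}=\sum\mu_i\,e_i\wedge y_i$, where the $\mu_i$ are constants and the $\kappa_i\mu_i^2$ are distinct and nonzero. Then \eqref{eq:lax} holds with $t$ a linear function of $x$.
\end{lem}

\begin{proof}
We have $\xi_{-d}^{2\ell-1}=\sum_i\mu_i(-\kappa_i\mu_i^2)^{\ell-1}e_i\wedge y_i$. Define $t$ by the Vandermonde system $x^i=\sum_\ell\mu_i(-\kappa_i\mu_i^2)^{\ell-1}t^\ell$. Then $D=A-\sum V_\ell(\xi)dt^\ell$ contains no negative powers of $\la$, and $d\xi=[\xi,D]$. Hence $d(\xi_{-d}^2)=[\xi_{-d}^2,D_0]$. On $T$ the matrix $\xi_{-d}^2$ is constant and diagonal with distinct entries. So $D_0|_T$ is diagonal and skew, and therefore zero. Thus $D$ has values in $\cB$, while $A$ has values in $\cP$.
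\end{proof}

\section{Global behaviour of finite type immersions}

The range $\tc<c<0$ is the case $(\e_1,\e_2)=(-1,1)$. In the other three cases there is a compact real form, even if the target is hyperbolic. For spherical targets this was used in \cite{FP}, and the identification of the real forms is due to Brander, see \cite{Bra}.

\begin{lem}\label{lem:unitary}
If $(\e_1,\e_2)$ is $(1,1)$, $(-1,-1)$ or $(1,-1)$, then every $X\in\Lambda_d$ is skew-Hermitian for $\la$ in $\R^*$, $\sqrt{-1}\,\R^*$ or $S^1$, respectively.
\end{lem}

\begin{proof}
We have $X(\la)^*=X(\bar\la)^T=-JX(\bar\la)J$, and $J$ equals $1$, $P$ or $Q$, respectively.
\end{proof}

In these cases $F$ is unitary along the curve in question. A Laurent polynomial of given degree is controlled by finitely many of its values. So every solution $\xi=F^{-1}\xi^\circ F$ of \eqref{eq:lax} is bounded in terms of its initial value $\xi^\circ$.

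Suppose now that $c<\min(0,\tc)$ and that $f$ is complete and of finite type. Let $L$ be the Lorentz space spanned by $e_0,\dots,e_m$. At $\la=1$ the frame is $\Psi\oplus1$ on $L\oplus L^\perp$. The map $\Psi e_0$ is a local homothety from $M$ to a sheet $H\subset L$ of the hyperboloid, and it is onto by completeness.

\begin{lem}\label{lem:kernel}
In this situation there is a polynomial $\psi^\circ:\C\to\C^{n+1}$ with $\xi^\circ\psi^\circ=0$ and $\psi^\circ(1)=e_0$.
\end{lem}

\begin{proof}
Call a holomorphic matrix germ $X$ at $\la=1$ \emph{tame} if it is real for real $\la$ and $F^{-1}XF$ is bounded on $M\times D$ for some disc $D$ about $1$. The germ $\xi^\circ$ is tame, and so are products of tame germs. If $X$ is tame and $X(1)=0$, then $X/(\la-1)$ is tame by the maximum principle.

We claim that a tame skew germ satisfies $X(1)L=0$. The $L^\perp$-component of $X(1)h$ is bounded for $h\in H$, so it vanishes. The quadratic form $\langle X(1)h,X(1)h\rangle$ is also bounded on $H$. It therefore vanishes on the light cone and equals $-\kappa\langle h,h\rangle$ on $L$ for a constant $\kappa$. For $h\in H$ the vector $X(1)h$ lies in the positive definite space $h^\perp\cap L$, so $\kappa\ge0$. If $\kappa>0$, then $X(1)T$ is a negative definite subspace of $L$ of dimension $m\ge2$, which is impossible. Hence $\kappa=0$, and the claim follows.

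Consider the tame self-adjoint projections $\Pi$ that commute with $\xi^\circ$ and satisfy $\Pi(1)e_0=e_0$. The identity is one of them. Choose one of minimal rank, and suppose that $\xi^\circ\Pi=(\la-1)^jX$ with $X(1)\ne0$. Then $X$ is tame and skew. Thus $X(1)$ vanishes on $L$, and it has a nonzero eigenvalue because $L^\perp$ is definite. For small $\rho>0$ put
\[
\Pi'(\la)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=\rho}(z-X(\la))^{-1}dz .
\]
This projection is self-adjoint since $X$ is skew. It is tame by Cramer's rule, since $\det(z-F^{-1}XF)$ is constant on $M$. It commutes with $\xi^\circ$ and $\Pi$, and $\Pi'(1)e_0=e_0$. An eigenvector of $X(1)$ with nonzero eigenvalue lies in the image of $\Pi(1)$ and in the kernel of $\Pi'(1)$. So $\Pi\Pi'$ has smaller rank than $\Pi$, a contradiction. Hence $\xi^\circ\Pi e_0=0$.

Finally, let $\la^d\xi^\circ=U\Delta V$ be the Smith normal form over $\C[\la]$. Then $\Delta V\Pi e_0=0$ near $\la=1$. So $V(1)e_0$ has nonzero components only where the diagonal entry of $\Delta$ is the zero polynomial, and $\psi^\circ=V^{-1}V(1)e_0$ is as required.
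\end{proof}

\begin{thm}\label{thm:global}
Let $n\ge2m-1$ and let $d$ be odd.

(i) All solutions of \eqref{eq:lax} extend to $\R^m$ if and only if $c$ does not lie in the range $\tc<c<0$.

(ii) Outside this range no immersion of finite type is complete. Inside it there are complete surfaces of finite type in $3$-space.
\end{thm}

\begin{proof}
Outside the range the solutions are bounded, so the commuting flows are complete. If $c>0$, a complete $M$ is compact and admits no local diffeomorphism to $\R^m$.

Let $c<\min(0,\tc)$ and suppose that $M$ is complete. With $\psi^\circ$ from Lemma~\ref{lem:kernel} put $\psi=F^{-1}\psi^\circ$. Then $\xi\psi=0$, so $V_\ell(\xi)\psi=0$ and
\[
d\psi=-A\psi=\sum_\ell\pi_\cB V_\ell(\xi)\,\psi\,dt^\ell .
\]
The coefficients on the right are polynomials in $\la$. Hence $\psi$ is holomorphic at $\la=0$. The same argument applies to $Q\psi(1/\la)$ and shows that $\psi$ has a pole of order at most $\deg\psi^\circ$ at $\infty$. So $\psi$ is a polynomial of bounded degree at every point of $M$. Its Hermitian norm is constant on $M$ for each imaginary $\la$, so $\psi$ is bounded. But at $\la=1$ we have $\langle\psi,e_0\rangle=\langle e_0,\Psi e_0\rangle$, which is unbounded since $\Psi e_0$ covers $H$. This is a contradiction.

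Now let $\tc<c<0$, $m=2$ and $n=3$. The data
\[
\theta^T=(\cosh\phi\,dx^1,\sinh\phi\,dx^2),\qquad
\beta^T=(\sinh\phi\,dx^1,\cosh\phi\,dx^2),
\]
with $\omega^1_2=\phi_{x^2}dx^1-\phi_{x^1}dx^2$, give a flat form exactly when $\Delta\phi=4\sinh\phi\cosh\phi$. Take the maximal solution $\phi(s)$, $s=(x^1+x^2)/\sqrt2$, with $\phi(0)=1$ and $\phi'(0)=0$. Since $(\phi')^2=4(\sinh^2\phi-\sinh^21)$, it tends to infinity on both sides of a strip of finite width. Moreover $\int\sinh\phi\,|ds|\ge\frac12\int|d\phi|$, so the metric is complete on this strip. As $A$ is invariant under $\partial_1-\partial_2$, the field $\xi=A(\partial_1-\partial_2)\in\Lambda_1$ satisfies $d\xi=[\xi,A]$. Here $\kappa_1=-\kappa_2$, so Lemma~\ref{lem:recog} shows that the surface is of finite type. Also $\xi$ blows up at finite $t$.

For general $m$, $n$ and $d$, let this $\xi$ act on the span of $e_0,e_1,e_2,e_{m+1}$ and multiply it by $(\la^2+\la^{-2})^{(d-1)/2}$. The factor does not change $\pi_\cP V_\ell(\xi)$, so the first two flows still blow up.
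\end{proof}

\section{Solitons and rational loops}

Given signs $\kappa_i$ as in Lemma~\ref{lem:coord}, Sylvester's theorem allows us to choose distinct vectors $y_i^\circ$ among $e_0,e_{m+1},\dots,e_n$ with $\langle y_i^\circ,y_i^\circ\rangle=\kappa_i$. The matrices $a_i=e_i\wedge y_i^\circ$ commute, they are semisimple, and $Qa_iQ=\pm a_i$. With $a(x)=\sum x^ia_i$, the \emph{vacuum} is
\[
\Phi=\exp(\la^{-1}a+\la QaQ),\qquad A^\circ=\Phi^{-1}d\Phi .
\]
Gauge transformations act on the right by $A\cdot g=g^{-1}Ag+g^{-1}dg$. A loop is \emph{positive} if it is admissible, orthogonal and holomorphic at $\la=0$, with constant term in $O(N)$.

We call an immersion of a connected domain containing $0\in\R^m$ a \emph{soliton} if $A=A^\circ\cdot g$, where each $g(x)$ is a positive, symmetric and rational loop. A \emph{denominator} of a rational loop $\gamma$ is a real polynomial $q$ with $q(0)\ne0$ such that $q\gamma$ is a polynomial.

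\begin{lem}\label{lem:soliton}
Let $q$ be a denominator of $\gamma=g(0)$. Then the soliton is of finite type of degree $4\deg q+1$, with principal coordinates $x$. Its components are rational functions of $x$ and of finitely many exponentials of complex linear functions of $x$.
\end{lem}

\begin{proof}
We have $g=\Phi^{-1}\gamma F$, so $qg$ and $qg^{-1}=qg^\dagger$ are holomorphic on $\C$. If $g_0$ is the constant term of $g$, then \eqref{eq:lead} holds with $y_i=g_0^{-1}y_i^\circ$. Put
\[
\xi=\bigl(q(\la)q(-\la)q(1/\la)q(-1/\la)\bigr)^2\;g^{-1}A^\circ(\partial_1+2\partial_2+\dots+m\partial_m)\,g .
\]
This loop is symmetric and holomorphic on $\C^*$, and it satisfies $d\xi=[\xi,A]$. At $\la=0$ it has a pole of order $4\deg q+1$, whose coefficient is a nonzero constant multiple of $\sum j\,e_j\wedge y_j$. So Lemma~\ref{lem:recog} applies.

The matrix polynomial $X=qgg_0^{-1}$ has degree at most $\deg q$, it satisfies $X(0)=q(0)I$, and $\gamma^{-1}\Phi X/q$ is holomorphic on $\C^*$. These conditions form a finite linear system for the coefficients of $X$. Its entries come from the derivatives of $\Phi$ at the zeros of $q$, so they are polynomials in $x$ and exponentials. The solution is unique, because for any solution $X'$ the function $g^{-1}X'/q=F^{-1}\gamma^{-1}\Phi X'/q$ is holomorphic on the Riemann sphere. By Cramer's rule $Fg_0^{-1}=\gamma^{-1}\Phi X/q$ and its $\la$-derivative are of the asserted form for each $\la\in\C^*$.

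At $\la=1$ the frame $F$ fixes $e_\alpha$ for $\alpha>m$, so there $g_0e_\alpha=(Fg_0^{-1})^{-1}e_\alpha$. Also $g_0e_i=e_i$ for $1\le i\le m$. The remaining column of $g_0$ is, up to a constant sign, the cross product of the others. Hence $g_0$, $F$ and $f$ are of the asserted form.
\end{proof}

For $0<r\le\frac12$ let $W_r$ be the Banach algebra of matrix Laurent series with norm $\|X\|_r=\sum|X_j|r^j$, where $|\cdot|$ is the Hermitian operator norm. A positive element of $W_r$ is understood to contain no negative powers of $\la$. From now on $C$ denotes constants that do not depend on $r$, or on the integer $j$ in the next lemma.

\begin{lem}\label{lem:rational}
Fix $k_0\in O(N)$. If $r$ is small enough and $\gamma\in W_r$ is positive with $\|\gamma-k_0\|_r$ small enough, then for each $j\ge1$ there is a positive, symmetric, rational loop $\hat\gamma\in W_{r/2}$ that has a denominator of degree at most $Cj$ and satisfies $\|\hat\gamma-\gamma\|_{r/2}\le C2^{-j}$.
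\end{lem}

\begin{proof}
For a non-null vector $w\in N$, the reflection along $w+\la^2Qw$ is a positive, symmetric, rational loop. Since $k_0$ is a product of reflections, there is such a loop $\gamma_0$ with constant term $k_0$. Then $\Gamma=\gamma_0^{-1}\gamma$ is close to $1$ in $W_r$. Its Cayley transform $Z=(\Gamma-1)(\Gamma+1)^{-1}$ is an admissible skew power series with $Z_0\in\fo(N)$, and we may assume $\|Z\|_r\le\frac14$. Let $Y=\sum_{i<j}\la^iZ_i$ and
\[
\hat Z(\la)=\frac{Y(\la)+\la^{2j}QY(1/\la)Q}{1+\la^{2j}} .
\]
This function is skew and symmetric, with constant term $Z_0$. Both $Z-Y$ and $\la^{2j}Y(1/\la)$ have norm at most $2^{-j}\|Z\|_r$ in $W_{r/2}$. Hence $\|\hat Z\|_{r/2}\le\frac12$ and $\|\hat Z-Z\|_{r/2}\le C2^{-j}$. Take $\hat\gamma=\gamma_0(1+\hat Z)(1-\hat Z)^{-1}$.
\end{proof}

\section{Approximation of isometric immersions by solitons}

Let $f$ be a regular immersion, given in principal coordinates on a convex open set $U\subset\R^m$. Let $K\subset U$ be compact and convex, with $0$ in its interior. For $X:K\to W_r$ we denote by $\|X\|_{r,l}$ the maximum over $K$ of the norms of the derivatives of order at most $l$. Constants may depend on $f$, $K$, $l$ and $s$.

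\begin{lem}\label{lem:normal}
Let $\ve(r)=r^s$ with $s\in\mathbb N$ arbitrary or, if $f$ is real analytic, let $\ve(r)=e^{-\delta/r}$ with a suitable $\delta>0$. There are a smooth map $k:K\to O(N)$ and, for each small $r$, a smooth family $g(x)$ of positive loops, holomorphic on $|\la|\le2r$, such that
\[
A\cdot g^{-1}=\la^{-1}da+E,\qquad |E|_{C^l(K)}\le C\ve(r),\qquad |g-k|_{C^l(K)}\le Cr
\]
for $|\la|\le 2r$ and every $l$. The form $E$ is holomorphic on $|\la|\le2r$.
\end{lem}

\begin{proof}
Write $\fg=\fz\oplus\mathfrak m$, where $\fz$ is the centralizer of the $a_i$ and $\mathfrak m^\C$ is the sum of their nonzero weight spaces. On each of these weight spaces the map $E\mapsto[da\wedge E]$ is exterior multiplication by a nonzero covector, so its kernel consists of the forms $[da,w]$. Hence every $\fg^\C$-valued $1$-form splits, by fixed linear maps, as
\[
E=[da,w]+Z+R,
\]
where $Z$ has values in $\fz^\C$, $w$ and $R$ have values in $\mathfrak m^\C$, and $R$ is a linear function of $[da\wedge E]$. We choose the splitting real and compatible with $P$, so that $\la w$, $Z$ and $R$ are admissible when $E$ is. If $\la^{-1}da+E$ is flat, then
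\begin{equation}\label{eq:flatE}
[da\wedge E]=-\la(dE+E\wedge E),\qquad dZ=-(E\wedge E)_\fz .
\end{equation}

Choose $k_1:U\to O(N)$ with $k_1y_i=y_i^\circ$, by parallel transport of the orthogonal complement of the $y_i$ along rays from $0$. Then $A\cdot k_1^{-1}=\la^{-1}da+E$ with $E$ holomorphic in $\la$. By \eqref{eq:flatE}, $R$ vanishes at $\la=0$. So after gauging by $e^{-\la w}$ the constant term $E_0$ has values in $\fz$, and by \eqref{eq:flatE} it is a flat connection. The elements of $\fz\cap(\fo(T)\oplus\fo(N))$ annihilate $T$ and all $y_i^\circ$. Therefore $E_0$ can be removed by a gauge with values in $O(N)$ that commutes with $a$. We now have $E=O(\la)$. Let $k$ be the value of $g$ at $\la=0$ so far. These gauges are real analytic if $f$ is.

Next we describe a step that improves $E$. Let $z(x)$ be the integral of $Z$ along the segment from $0$ to $x$. By \eqref{eq:flatE} and the Poincar\'e homotopy formula, $|dz-Z|\le C\sup|E|^2$. Gauging by $e^{-\la w}$ removes the term $[da,w]$. Gauging then by $e^{-z}$, which commutes with $a$, subtracts $dz$. As long as $\sup|E|\le1$, the new error satisfies
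\begin{equation}\label{eq:step}
\sup|E'|\le C\bigl(|\la|\,|E|_{C^1}+\sup|E|^2\bigr),
\end{equation}
where the norms are taken in $x$. Thus $E=O(\la^j)$ with $j\ge1$ implies $E'=O(\la^{j+1})$. Since $E'$ is smooth in $x$ and holomorphic in $\la$, this holds in every $C^l$. The gauges equal $1$ at $\la=0$, and finitely many steps prove the lemma for $\ve(r)=r^s$.

If $f$ is analytic, the initial $E$ extends holomorphically to the complex $2\rho$-neighbourhood of $K$ for some $\rho>0$, and $|E|\le Cr$ there for $|\la|\le2r$. Such neighbourhoods are convex, so the step and \eqref{eq:step} remain valid on them. Shrink the neighbourhood by $C_0r$ at each step. Cauchy's estimate gives
\[
\sup|E'|\le C\bigl(C_0^{-1}+r+\sup|E|\bigr)\sup|E|\le\tfrac12\sup|E|
\]
for $C_0$ large and $r$ small. After $[\rho/(C_0r)]$ steps we have $|E|\le Ce^{-\delta/r}$ on the $\rho$-neighbourhood, and the product of the gauges used is $1+O(r)$. Cauchy's estimate gives the bounds in $C^l(K)$.
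\end{proof}

The error $E$ cannot in general be removed on a disc. It can be removed on a circle, and convexity keeps the gauge small although $e^{a/\la}$ is exponentially large there.

\begin{lem}\label{lem:circle}
For small $r$ there is a smooth map $u:K\to W_r$, with admissible orthogonal values, such that
\[
\la^{-1}da+E=(\la^{-1}da)\cdot u\quad\text{on }|\la|=r,\qquad \|u-1\|_{r,l}\le Cr^{-l-1}\ve(r).
\]
\end{lem}

\begin{proof}
We have to solve the linear equation
\begin{equation}\label{eq:u}
du=\la^{-1}[u,da]+uE .
\end{equation}
Both connections are flat, so for each $\la$ the solutions on $K$ form a space of dimension $(n+1)^2$. Choose a constant complex basis in which $a$ is diagonal, with linear functions $\ell_\alpha$ as entries. Put $\varphi=(\ell_\beta-\ell_\alpha)/\la$. For all $p,x\in K$ every solution satisfies
\begin{equation}\label{eq:int}
u_{\alpha\beta}(x)=e^{\varphi(x)-\varphi(p)}u_{\alpha\beta}(p)+\int_p^xe^{\varphi(x)-\varphi}\,(uE)_{\alpha\beta},
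\end{equation}
where the integral is taken along the segment.

Fix $\la_1$ with $|\la_1|=r$, and let $p_{\alpha\beta}\in K$ maximize $\operatorname{Re}\varphi$ for $\la=\la_1$. This linear function does not increase along segments that start at $p_{\alpha\beta}$. So for $p=p_{\alpha\beta}$ the exponential under the integral is bounded by $1$ at $\la=\la_1$, and by $C$ on the disc $|\la^{-1}-\la_1^{-1}|\le1$. For $\la$ in this disc, a solution with $u_{\alpha\beta}(p_{\alpha\beta})=0$ for all $\alpha,\beta$ satisfies $\sup|u|\le C\ve(r)\sup|u|$, so it vanishes. By counting dimensions there is a unique solution with $u_{\alpha\beta}(p_{\alpha\beta})=\delta_{\alpha\beta}$, and it is holomorphic in $\la$. By \eqref{eq:int} it satisfies $|u-1|\le C\ve(r)$. Differentiating \eqref{eq:u} gives $|u-1|_{C^l}\le Cr^{-l}\ve(r)$. On the disc of half the radius the same bound holds for the derivative with respect to $\la^{-1}$.

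Cover the circle $|\la^{-1}|=1/r$ by such smaller discs with bounded overlap. Combine the solutions by a partition of unity on the circle whose derivatives with respect to arc length are bounded. Since \eqref{eq:u} is linear we obtain a solution on the whole circle. Its derivative with respect to $\arg\la$ is $O(r^{-l-1}\ve(r))$ in $C^l(K)$. The norm of $W_r$ is dominated by the $C^1$-norm in $\arg\la$, so the required estimate holds.

The maps $u\mapsto Pu(-\la)P$ and $u\mapsto\overline{u(\bar\la)}$ preserve \eqref{eq:u} and the estimate. By averaging we make $u$ admissible. Finally $S=uu^\dagger$ satisfies $dS=\la^{-1}[S,da]$, and so does $S^{-1/2}$, defined by the binomial series. Hence $S^{-1/2}u$ solves \eqref{eq:u}. It is admissible and orthogonal, and it satisfies the same estimate.
\end{proof}

\begin{lem}\label{lem:split}
Let $B$ be a flat form \eqref{eq:A} on $K$. Suppose that $B=A^\circ\cdot(gu)$ on $|\la|=r$, where $g,u:K\to W_r$ are smooth, $g$ is positive, and $u$ is admissible and orthogonal. If $\eta=\|u-1\|_{r,l+1}$ is small enough, there is a smooth positive $b:K\to W_r$ such that $B'=A^\circ\cdot(gb)$ is again a flat form \eqref{eq:A}, and
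\[
\|b-1\|_{r,l+1}\le C\eta,\qquad |B'-B|_{C^l(K)}\le C\eta .
\]
If $u(0)$ is positive, then $b(0)=u(0)$. The constants depend only on $K$, $l$ and a bound for the Laurent coefficients of $B$ in $C^l(K)$.
\end{lem}

\begin{proof}
By \eqref{eq:proj}, $\pi_\cP$ has norm at most $2$ on the closure of $\cG$ in $W_r$. The analytic map $X\mapsto\log(e^{\pi_\cB X}e^{\pi_\cP X})$ of this space has derivative $1$ at the origin, and its power series has bounds independent of $r$. By the inverse function theorem it has an analytic inverse on a ball whose radius is independent of $r$, again with uniform bounds. Applying the inverse to $\log u$ gives $u=bh$, where $b=e^{\pi_\cB X}$ and $h=e^{\pi_\cP X}$ are $C\eta$-close to $1$. If $u(0)$ is positive, then $X(0)=\log u(0)$ and $b(0)=u(0)$.

The loop $h$ is symmetric on the annulus $r\le|\la|\le1/r$ and holomorphic in its interior. It is $C\eta$-close to $1$ on the unit circle as well. Hence
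\[
B'=B\cdot h^{-1}=A^\circ\cdot(gb)
\]
is symmetric and flat, and it is $C\eta$-close to $B$ on the unit circle. The second expression contains no power of $\la$ below $\la^{-1}$. By symmetry $B'$ has values in $\Lambda_1$.

Thus $B'$ differs from the shape \eqref{eq:A} only by a $\la$-independent lower right block of size $C\eta$. Setting $\la=1$ shows that this block is a flat connection. We remove it by an $SO(n-m)$-valued gauge that equals $1$ at $x=0$, and absorb this gauge into $b$.
\end{proof}

We can now state the main result. Distances between maps are measured in the standard linear model of $\widetilde M$.

\begin{thm}\label{thm:main}
Let $f:U\to\widetilde M^n(\tc)$ be a smooth immersion with flat normal bundle and induced curvature $c\ne0,\tc$. If $c>\tc$, assume that $f$ is regular. Suppose that $f$ is given in principal coordinates on a convex open set $U\subset\R^m$, and let $K\subset U$ be compact.

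(i) For all $l,s\in\mathbb N$ there is a constant $C$ with the following property. For every large $d$ there is a soliton $f_d:K\to\widetilde M^n(\tc)$, of finite type of degree at most $d$, such that
\[
|f_d-f|_{C^l(K)}\le Cd^{-s}.
\]
It has flat normal bundle, induced curvature $c$ and the same principal coordinates as $f$.

(ii) If $f$ is real analytic, the bound can be replaced by $Ce^{-\delta d}$, with $\delta>0$ independent of $l$.
\end{thm}

\begin{proof}
After enlarging and translating $K$ we may assume that it is as above. We use Lemma~\ref{lem:normal} with the exponent $s+l+2$ in case (i), and with the exponential bound in case (ii). Put $\eta=r^{-l-2}\ve(r)$. Then $\eta\le r$ for small $r$.

Since $\la^{-1}da=A^\circ\cdot e^{-\la QaQ}$, Lemmas \ref{lem:normal} and \ref{lem:circle} give
\[
A=A^\circ\cdot\bigl(e^{-\la QaQ}g\;g^{-1}ug\bigr)\quad\text{on }|\la|=r,\qquad \|g^{-1}ug-1\|_{r,l+1}\le C\eta .
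\]
Lemma~\ref{lem:split} yields a flat form $A'=A^\circ\cdot g'$ of the shape \eqref{eq:A}, where $g'$ is positive and
\[
|A'-A|_{C^l(K)}\le C\eta,\qquad \|g'-k\|_{r,l+1}\le Cr .
\]

Apply Lemma~\ref{lem:rational} to $\gamma=g'(0)$ to obtain $\hat\gamma$. Gauging by $\Phi^{-1}\hat\gamma\gamma^{-1}\Phi$ leaves $A^\circ$ unchanged. So on the circle $|\la|=r/2$ we have
\[
A'=A^\circ\cdot(g'u'),\qquad u'=(\Phi g')^{-1}\hat\gamma\gamma^{-1}\,\Phi g' .
\]
There is a constant $C_1$, depending only on $K$, such that $\|\Phi^{\pm1}\|_{r/2,l+1}\le Ce^{C_1/r}$. Choose the least $j$ with $2^{-j}\le e^{-(2C_1+1)/r}$. Then $\|u'-1\|_{r/2,l+1}\le Ce^{-1/r}$, and $u'(0)=\gamma^{-1}\hat\gamma$ is positive. A second application of Lemma~\ref{lem:split} gives a flat form $A''=A^\circ\cdot g''$ of the shape \eqref{eq:A}, where $g''$ is positive, $g''(0)=\hat\gamma$, and
\begin{equation}\label{eq:final}
|A''-A|_{C^l(K)}\le C\bigl(r^{-l-2}\ve(r)+e^{-1/r}\bigr).
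\end{equation}

Let $F''$ be the frame of $A''$ with $F''(0)=1$. Then $g''=\Phi^{-1}\hat\gamma F''$ extends to a symmetric meromorphic function on $\C^*$. It is holomorphic at $0$, hence by symmetry at $\infty$, and so it is rational. For small $r$ the form $\theta''$ is a coframe by \eqref{eq:final}. Thus $A''$ belongs to a soliton. By Lemmas \ref{lem:soliton} and \ref{lem:rational} its degree is at most $C_2/r$, where $C_2$ does not depend on $l$ or $s$.

Take $r=C_2/d$, and let $f_d$ be this soliton, with the same position and adapted frame at $0$ as $f$. Integrating the frame equations along the rays from $0$ turns \eqref{eq:final} into the asserted estimates.
\end{proof}

\begin{cor}
Every point of $M^m(c)$ has a neighbourhood on which a given regular isometric immersion is a $C^\infty$-limit of isometric immersions of finite type. This applies to every smooth isometric immersion $M^m(c)\to\widetilde M^{2m-1}(\tc)$ with $0\ne c<\tc$.
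\end{cor}

\begin{proof}
By a diagonal argument there are solitons $f_d\to f$ in $C^\infty$ on a coordinate ball. The developing maps $D_d$ of their metrics, normalized at the centre, converge to the developing map $D$ of the metric of $f$. On a smaller ball the maps $f_d\circ D_d^{-1}\circ D$ are isometric for the given metric and converge to $f$.
\end{proof}

\begin{rem}
(i) Regularity cannot be omitted. Let $m=2$, $n=3$ and $c>\tc$. At an umbilic the vectors $z_1=z_2$ from the proof of Lemma~\ref{lem:coord} are null, so every value of $A_{-1}$ has cube zero. For a surface of finite type this would give $A_{-1}(\partial/\partial t^2)=A_{-1}(\partial/\partial t^1)^3=0$, which is impossible for an immersion. So finite type surfaces have no umbilics.

On the other hand, the Cauchy--Kovalevskaya theorem provides an analytic graph $z(x,y)$ of curvature $c$, in normal coordinates of $\widetilde M$, with $z(x,0)=\frac12\sqrt{c-\tc}\,x^2+x^3$ and $z_y(x,0)=0$. The origin is an umbilic. The covariant derivative of the second fundamental form there is nonzero, symmetric by the Codazzi equation, and trace free since the curvature is constant. So the trace free part of the second fundamental form has a nondegenerate zero, which persists under $C^2$-small perturbations. No neighbourhood of this point is a $C^2$-limit of finite type surfaces.

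(ii) Convex domains cannot be replaced by star-shaped ones. Let $m=2$, $n=3$ and $c<\tc$. Then $\theta^T=(\cos\phi\,dx^1,\sin\phi\,dx^2)$, and with $v=x^1+x^2$, $w=x^1-x^2$ flatness reads $\phi_{vw}=-\frac{\e_1}2\sin2\phi$. Along \eqref{eq:lax} we have $d\xi=-\sum[\xi,\pi_\cB V_\ell(\xi)]dt^\ell$, so $\xi_{-d}$ stays in one $O(N)$-orbit and the principal coordinates are linear in $t$. By Theorem~\ref{thm:global} the function $\phi$ of a finite type surface therefore extends to the whole plane, and
\begin{equation}\label{eq:obst}
|\phi_v(v,w)-\phi_v(v,w')|\le\tfrac12|w-w'| .
\end{equation}

On the unit square let $\phi^\pm$ solve the Goursat problems with
\[
\phi^\pm(0,w)=\phi^-(v,0)=\tfrac\pi4,\qquad \phi^+(v,0)=\tfrac\pi4+\chi(v),
\]
where $|\chi|<\frac14$, $\chi=0$ for $v\le\frac12$, and $\chi'(\frac34)=3$. Both solutions take values in $(0,\frac\pi2)$, and they agree for $v\le\frac12$. Remove the slit $\{w=\frac12,\ v\ge\frac12\}$, and use $\phi^+$ above it and $\phi^-$ below it. This defines an immersion of a star-shaped domain that violates \eqref{eq:obst} at $v=\frac34$. Since \eqref{eq:obst} is preserved under $C^3$-convergence on compact subsets, this immersion is not such a limit of finite type surfaces.

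(iii) Two questions remain. For $c>\tc$ we have not decided whether immersions that are nowhere regular are limits of finite type ones near their generic points. For $c<\min(0,\tc)$, Theorems \ref{thm:global} and \ref{thm:main} show that a complete immersion could not be of finite type, although it would be a limit of solitons on every compact set. (Its principal coordinates would map it diffeomorphically onto $\R^m$, see \cite{DOV}.) This does not exclude such an immersion, because the bounds on $\xi$ used in Theorem~\ref{thm:global} are not uniform in the degree.
\end{rem}

\end{document}
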